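\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}
\newtheorem{step}{Step}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\KK}{\mathcal K}
\newcommand{\LL}{\mathcal L}
\newcommand{\RR}{\mathcal R}
\renewcommand{\SS}{\mathcal S}
\newcommand{\inv}{^{-1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\ad}{Ad}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\clspn}{\overline{span}}
\DeclareMathOperator{\PSL}{PSL}

\begin{document}
\title[Universal generalized fixed-point algebras]{Universal generalized
fixed-point algebras for proper actions in Rieffel's sense}
\author{Claude}
\date{Autonomous unpublished manuscript}

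\begin{abstract}
We lift Rieffel's Morita equivalence from the reduced to the full crossed
product for every proper action of a second countable group on a separable
$C^*$-algebra. After a change of the dense subalgebra, Rieffel's inner product
becomes positive in the full crossed product, and it gives a Morita equivalence
between an ideal and a universal fixed-point algebra. This was known for weakly
proper actions. The change of subalgebra is needed for every nonamenable group.
The ideal is needed too: we construct a proper saturated action of
$\PSL(2,\R)$ whose full crossed product is not Morita equivalent to any
completion of any $*$-algebra of invariant multipliers.
\end{abstract}
\maketitle

\section{Introduction}

Let $\alpha$ be an action of a locally compact group $G$ on a $C^*$-algebra
$A$, proper with respect to a dense $*$-subalgebra $A_0$. Rieffel
\cite{proper} showed that the $L^1(G,A)$-valued inner product
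\[
[a,b](s)=\Delta(s)^{-1/2}a\,\alpha_s(b^*)
\]
is positive in $A\rtimes_{\alpha,r}G$, and that $A_0$ completes to an
imprimitivity bimodule $X_R$ between an ideal of $A\rtimes_{\alpha,r}G$ and a
generalized fixed-point algebra $A^\alpha\subset M(A)$. The action is
\emph{saturated} if this ideal is the whole reduced crossed product. He raised
the problem of doing the same for the full crossed product, where it is not
clear that the inner product is positive \cite[pp.~145--146]{proper}.

Kaliszewski, Muhly, Quigg and Williams solved this problem for free and proper
actions on Fell bundles over groupoids. Their Rieffel Surjection
\cite[Theorem~3.1]{kmqw} exhibits $X_R$ as a quotient of an imprimitivity
bimodule between $A\rtimes_\alpha G$ and a ``universal'' fixed-point algebra.
Buss and Echterhoff \cite{BE1,BE2} extended this, with an ideal in place of
$A\rtimes_\alpha G$, to \emph{weakly proper} actions: those for which $C_0(Z)$
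maps nondegenerately and equivariantly into $M(A)$ for some proper $G$-space
$Z$. Ferraro \cite{ferraro} treated weakly proper Fell bundles. In all these
results positivity comes from the space $Z$. Proper actions need not be weakly
proper, and the general case was left open in \cite{BE1,BE3}.

We will prove a Rieffel Surjection for all proper actions, under the
countability conventions of \cite{kmqw}. Let $I$ be the closed ideal of
$A\rtimes_\alpha G$ generated by the functions $[a,b]$. Theorem~\ref{main}
replaces $A_0$ by a dense subalgebra on which the inner product is positive in
$A\rtimes_\alpha G$, and which completes to an imprimitivity bimodule between
$I$ and a universal fixed-point algebra. If $A^\alpha$ is separable, the
replacement changes neither $X_R$ nor $A^\alpha$.

One would like more, namely that for a saturated action one can keep $A_0$, or
at least obtain the whole of $A\rtimes_\alpha G$ from some dense subalgebra. We
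show that both statements are false. (A failure of positivity is alluded to in
the introduction of \cite{ferraro}, but we know of no example in print.)

Section~\ref{prelims} collects the facts about proper actions that we need, and
Section~\ref{surjection} proves the main theorem.

Section~\ref{applications} determines its limits: (1) the inner product is
positive for all proper saturated actions of $G$ exactly when $G$ is amenable;
(2) there is a proper saturated action of $\PSL(2,\R)$ for which no completion
of a $*$-subalgebra of $M(A)^\alpha$ is Morita equivalent to
$A\rtimes_\alpha G$; and (3) there is a proper saturated action of a discrete
group for which $I\ne A\rtimes_\alpha G$ for every dense subalgebra that yields
the given $X_R$.

We leave two points undecided. We do not know whether $X_R$ can be kept
unchanged when $A^\alpha$ is nonseparable, or whether every nonamenable group,
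for instance a free group, has an action as in (3).

\section{Preliminaries}\label{prelims}

Throughout, $G$ is second countable, with left Haar measure and modular
function $\Delta$, and $A$ is separable. We regard $L^1(G,A)$ as a dense
$*$-subalgebra of $A\rtimes_\alpha G$, and write $i_A,i_G$ for the canonical
maps into $M(A\rtimes_\alpha G)$. The algebra of all invariant multipliers of
$A$ is denoted by $M(A)^\alpha$.

Put $\omega=\max\{\Delta^{1/2},\Delta^{-1/2}\}$. The functions with
$\|f\|_L=\int\omega(s)\|f(s)\|\,ds<\infty$ form a Banach $*$-algebra
$L\subset L^1(G,A)$, which acts on $A$ by
\[
f\cdot a=\int_G\Delta(s)^{1/2}f(s)\alpha_s(a)\,ds.
\]
For $a,b\in A$, $f\in L$, $c\in M(A)$, $m\in M(A)^\alpha$ and $t\in G$, direct
computation gives the following identities of functions on $G$:
\begin{equation}\label{bracket}
\begin{gathered}
{}[a,b]^*=[b,a],\qquad [f\cdot a,b]=f*[a,b],\qquad [am,b]=[a,bm^*],\\
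{}[ca,b]=i_A(c)[a,b],\qquad [\alpha_t(a),b]=\Delta(t)^{-1/2}i_G(t)[a,b].
\end{gathered}
\end{equation}

Call a subspace $\RR\subset A$ \emph{admissible} if it is dense and
$[\RR,\RR]\subset L$. Rieffel's definition \cite[Definition~1.2]{proper} can be
stated as follows. The action is \emph{proper with respect to $A_0$} if $A_0$ is
an admissible $\alpha$-invariant $*$-subalgebra, and for all $a,b\in A_0$ there
is $\ip ab\in M(A)^\alpha$, multiplying $A_0$ into itself on both sides, such
that
\begin{equation}\label{right}
c\ip ab=\int_Gc\,\alpha_s(a^*b)\,ds=[c,a]\cdot b\qquad(c\in A_0).
\end{equation}
We then call $A_0$ a \emph{Rieffel subalgebra}.

To compare different Rieffel subalgebras we use Meyer's realization of $X_R$ as
a space of operators \cite{meyer}. On the Hilbert $A$-module $L^2(G,A)$ define
\[
(\pi(c)\zeta)(s)=\alpha_s(c)\zeta(s),\qquad
(U_t\zeta)(s)=\Delta(t)^{1/2}\zeta(st).
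\]
Then $\Lambda=\pi\rtimes U$ is a version of the regular representation, and we
identify $A\rtimes_{\alpha,r}G$ with its image. The next three propositions are
essentially known \cite{proper,meyer,BE3}. We give proofs in our conventions.

\begin{prop}\label{T}
Let $\RR$ be admissible. For each $a\in\RR$ there is a unique
$T_a\in\LL(A,L^2(G,A))$ such that $T_a^*\zeta=\int_G\alpha_s(a^*)\zeta(s)\,ds$
for $\zeta\in C_c(G,A)$. We have $T_aT_b^*=\Lambda([a,b])$, and
$\ip ab:=T_a^*T_b$ lies in $M(A)^\alpha$ and satisfies \eqref{right} for all
$a,b,c\in\RR$.
\end{prop}

\begin{proof}
By \eqref{bracket} we may enlarge $\RR$ so that it is $\alpha$-invariant. Let
$S_a\zeta$ denote the integral in the statement. For $\zeta,\eta\in C_c(G,A)$,
\[
(S_a\zeta)^*S_b\eta
=\iint\zeta(s)^*\alpha_s\bigl(a\alpha_t(b^*)\bigr)\eta(st)\,dt\,ds
=\ip{\zeta}{\Lambda([a,b])\eta}_A,
\]
so $S_a$ is bounded. For $c\in\RR$ the function $s\mapsto\alpha_s(a)c^*$ is
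bounded and integrable, hence lies in $L^2(G,A)$. Its inner product with
$\zeta$ is $c\,S_a\zeta$. So the bounded operator $S_a$ has an adjoint on the
dense subspace $\RR^*$, and is therefore adjointable. Put $T_a=S_a^*$. The
display gives $T_aT_b^*=\Lambda([a,b])$. For $c,d\in\RR$ we have
$c\,T_a^*T_b\,d^*=\int c\,\alpha_s(a^*b)d^*\,ds$, which gives \eqref{right}.
Invariance of $\ip ab$ follows from \eqref{right} and left invariance of Haar
measure.
\end{proof}

The operator $T_a$ does not depend on $\RR$. With the notation of
\eqref{bracket},
\begin{equation}\label{T rules}
T_{f\cdot a}=\Lambda(f)T_a,\quad T_{am}=T_am,\quad T_{ca}=\pi(c)T_a,\quad
T_{\alpha_t(a)}=\Delta(t)^{-1/2}U_tT_a.
\end{equation}
For admissible $\RR$ let $I(\RR)$ be the closed ideal of $A\rtimes_\alpha G$
generated by $[\RR,\RR]$, and put
\[
X_R(\RR)=\clspn\{\Lambda(f)T_a:f\in L,\ a\in\RR\}.
\]
Since $T_a=\lim_n(T_aT_a^*)^{1/n}T_a$, this space contains each $T_a$, and
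$t\mapsto U_tT_a$ is norm continuous. If $\RR$ is $\alpha$-invariant and stable
under left multiplication by a dense subalgebra of $A$, then \eqref{bracket}
and \eqref{T rules} therefore give
\begin{equation}\label{closures}
X_R(\RR)=\overline{\{T_a:a\in\RR\}},\qquad I(\RR)=\clspn[\RR,\RR].
\end{equation}
Thus for a Rieffel subalgebra $A_0$, the space $X_R=X_R(A_0)$ is Rieffel's
imprimitivity bimodule between
\[
\Lambda(I(A_0))=\clspn X_RX_R^*\qquad\text{and}\qquad
A^\alpha=\clspn X_R^*X_R.
\]

Two admissible subspaces are \emph{equivalent} if they give the same space
$X_R$. Equivalent Rieffel subalgebras have the same $A^\alpha$, and the action
is saturated for one if it is saturated for the other. We call $A_0$
\emph{positive} if $[a,a]\ge0$ in $A\rtimes_\alpha G$ for all $a\in A_0$.

\begin{prop}[{\cite[Section~2]{BE3}}]\label{algebra}
Let $\RR$ be admissible, and put $\RR'=\spn L\cdot\RR$ and
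$A_\RR=\spn\{x^*y:x,y\in\RR'\}$. Then $A_\RR$ is a Rieffel subalgebra contained
in $\RR'$. It is equivalent to $\RR$, and $I(A_\RR)=I(\RR)$.
\end{prop}

\begin{proof}
The subspace $\RR'$ is a dense $\alpha$-invariant left ideal of $A$. It is
admissible because $[f\cdot a,g\cdot b]=f*[a,b]*g^*$. Hence $A_\RR$ is an
admissible invariant $*$-subalgebra contained in $\RR'$. For $a,b,y\in\RR'$ we
have $y\ip ab=[y,a]\cdot b\in\RR'$. So $\ip ab$ multiplies $A_\RR$ into itself
on the right, and, taking adjoints, also on the left. Finally, $A_\RR$ is
spanned by the elements $(x^*f)\cdot a$ with $x\in\RR'$, $f\in L$ and
$a\in\RR$, and the functions $x^*f$ span a dense subspace of
$A\rtimes_\alpha G$. This gives the last two assertions.
\end{proof}

\begin{prop}\label{completion}
Let $A_0$ be a positive Rieffel subalgebra, and put $I=I(A_0)$ and
$D_0=\spn\ip{A_0}{A_0}$. Then $A_0$ completes to an $I$--$A_u^\alpha$
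imprimitivity bimodule $X$, where $A_u^\alpha$ is a $C^*$-completion of $D_0$.
The map $a\mapsto T_a$ and the identity map of $D_0$ extend to a surjection of
imprimitivity bimodules
\[
(\Lambda,\Upsilon,\Phi):(I,X,A_u^\alpha)\to(\Lambda(I),X_R,A^\alpha),
\]
and $\Phi$ is injective if and only if $\Lambda$ is injective on $I$.
\end{prop}

\begin{proof}
By \eqref{bracket} and \eqref{right}, $\spn[A_0,A_0]$ is a $*$-algebra, and
$A_0$ is a left pre-inner-product module over it. So $A_0$ completes to a full
left Hilbert $I$-module $X$ \cite[Lemma~2.16]{RW}. By \eqref{right}, right
multiplication by $\ip ab$ is a rank-one operator on $X$. Hence $D_0$ acts on
the right as a dense $*$-subalgebra of $A_u^\alpha:=\KK(X)$. This action is
faithful, because $[c,c]$ is a continuous function with value $cc^*$ at the
identity. Since $T_aT_b^*=\Lambda([a,b])$, the map $a\mapsto T_a$ identifies
$X_R$ with the quotient of $X$ corresponding to the ideal $I\cap\ker\Lambda$.
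The rest is the Rieffel correspondence
\cite[Theorem~3.22 and Proposition~3.25]{RW}.
\end{proof}

\section{The Rieffel Surjection for proper actions}\label{surjection}

\begin{thm}\label{main}
Let $\alpha$ be an action of a second countable locally compact group $G$ on a
separable $C^*$-algebra $A$, proper with respect to $A_0$. Let $A^\alpha$ be
the generalized fixed-point algebra of $A_0$, and let $I=I(A_0)$. Then there is
a Rieffel subalgebra $A_1$ such that:
\begin{enumerate}
\item $A_1$ is positive, and $I(A_1)=I$;
\item the generalized fixed-point algebra $A_1^\alpha$ of $A_1$ is a full
hereditary subalgebra of $A^\alpha$;
\item if $A^\alpha$ is separable, then $X_R(A_1)=X_R(A_0)$ and
$A_1^\alpha=A^\alpha$.
\end{enumerate}
Consequently $A_1$ completes to an $I$--$A_u^\alpha$ imprimitivity bimodule
$X$, where $A_u^\alpha$ is a $C^*$-completion of $\spn\ip{A_1}{A_1}$, and there
is a surjection of imprimitivity bimodules
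\[
(\Lambda,\Upsilon,\Phi):(I,X,A_u^\alpha)\to
\bigl(\Lambda(I),X_R(A_1),A_1^\alpha\bigr).
\]
\end{thm}

\begin{rem*}
If $A_0$ is already positive, one can take $A_1=A_0$. This is what happens in
\cite{kmqw} and \cite{BE1}. In general $A_1$ involves choices, but $I$, and
with it the Morita equivalence class of $A_u^\alpha$, depends only on $A_0$.
\end{rem*}

The idea of the proof is that the Gram matrix of a sequence in $A_0$ is
self-adjoint over $A\rtimes_\alpha G$, so its square is positive there. The
square is again a Gram matrix, that of the same sequence multiplied by a
suitable element $h^{1/2}\in A^\alpha$. Although $h^{1/2}$ need not preserve
$A_0$, only $h$ enters the new inner products, and so they remain integrable.
Gram operators of rapidly decreasing generating sequences were used by Kaad
\cite{kaad}, for a different purpose, in his differentiable version of
Kasparov's stabilization theorem.

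\begin{prop}\label{square}
Under the hypotheses of Theorem~\ref{main} there are a subspace
$\SS\subset A_0$ and a positive element $h\in A^\alpha$ such that
$\RR=\SS h^{1/2}$ has the following properties:
\begin{enumerate}
\item $\RR$ is admissible, and $I(\RR)=I$;
\item for $x_1,\dots,x_r\in\RR$, the matrix $([x_i,x_j])$ is positive in
$M_r(A\rtimes_\alpha G)$;
\item $X_R(\RR)=\overline{X_R(A_0)h}$, and this equals $X_R(A_0)$ if $A^\alpha$
is separable.
\end{enumerate}
\end{prop}

\begin{proof}
Write $X_R=X_R(A_0)$.

\begin{step}
We choose $\SS$ and $h$. Since $A$ and $A\rtimes_\alpha G$ are separable, there
is a sequence $(a_n)_{n\ge1}$ in $A_0$ whose span $\SS$ is dense in $A$, and
such that the $[a_m,a_n]$ generate $I$. If $A^\alpha$ is separable, then so is
$X_R$, being an imprimitivity bimodule between separable algebras. In that case
we also arrange that the $T_{a_n}$ span a dense subspace of $X_R$.

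None of this is affected by rescaling. Divide $a_n$ by
$2^n\max\{1,\max_{m\le n}\|[a_m,a_n]\|_L\}$. Then
\begin{equation}\label{decay}
\|[a_m,a_n]\|_L\le2^{-m-n}\qquad\text{for all }m,n.
\end{equation}
In particular $\|T_{a_n}\|^2\le4^{-n}$, so
\[
h=\sum_n\ip{a_n}{a_n}=\sum_nT_{a_n}^*T_{a_n}
\]
converges in $A^\alpha$, and $0\le h\le1$. Put $k=h^{1/2}$ and $\RR=\SS k$.
\end{step}

\begin{step}
We compute the new inner products. Let $a,b\in\SS$. By \eqref{right} we have
$ah=\sum_n[a,a_n]\cdot a_n$ in the norm of $A$. Since $k$ is invariant and
self-adjoint, \eqref{bracket} gives
\begin{equation}\label{key}
[ak,bk]=[ah,b]=\sum_n[a,a_n]*[b,a_n]^*
\end{equation}
pointwise on $G$. By \eqref{decay} the series also converges absolutely in $L$.
Hence $[\RR,\RR]\subset L$, and \eqref{key} holds in $A\rtimes_\alpha G$.

If $x_i=b_ik$ with $b_i\in\SS$, then \eqref{key} says that
$([x_i,x_j])=\sum_nv_nv_n^*$, where $v_n$ is the column with entries
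$[b_i,a_n]$. This proves (2).
\end{step}

\begin{step}
We show that $\RR$ is dense. Since $T_{a_n}^*T_{a_n}\le h$,
\begin{equation}\label{unit}
\|T_{a_n}(1-h^{1/j})\|^2\le\|(1-h^{1/j})h(1-h^{1/j})\|\to0
\qquad(j\to\infty).
\end{equation}
The range of $T_{a_n}^*$ contains $\int\varphi(s)\alpha_s(a_n^*)c\,ds$ for all
$\varphi\in C_c(G)$ and $c\in A$, so its closure contains $a_n^*$. Therefore
\eqref{unit} implies $a_nh^{1/j}\to a_n$. Now $\overline\RR=\overline{Ak}$
contains $Ah^{1/j}$ for every $j$. So it contains every $a_n$, and equals $A$.
Thus $\RR$ is admissible.
\end{step}

\begin{step}
We identify the ideal. By \eqref{key}, $I(\RR)\subset I$. Also by \eqref{key},
\[
[a_m,a_n]*[a_m,a_n]^*\le[a_mk,a_mk]\in I(\RR).
\]
Closed ideals are hereditary, so $[a_m,a_n]\in I(\RR)$ for all $m,n$. Hence
$I(\RR)=I$, which completes the proof of (1).
\end{step}

\begin{step}
We identify the module. Put $Y=X_R(\SS)\subset X_R$, so that
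$X_R(\RR)=\overline{Yk}$ by \eqref{T rules}. For $x\in X_R$ we have
$xh=\sum_n(xT_{a_n}^*)T_{a_n}\in Y$. Hence $Yg(h)\subset X_Rg(h)\subset Y$ for
every continuous $g$ with $g(0)=0$. On the other hand, \eqref{unit} shows that
$yh^{1/j}\to y$ for all $y\in Y$, so $Y\subset\overline{Yh}\subset\overline{Yk}$.
It follows that
\[
X_R(\RR)=Y=\overline{X_Rh}.
\]
If $A^\alpha$ is separable, then $Y=X_R$ by Step~1. This proves (3).\qedhere
\end{step}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Take $\RR$ from Proposition~\ref{square}, and let $A_1=A_\RR$ as in
Proposition~\ref{algebra}. Then $I(A_1)=I$ and
$X_R(A_1)=\overline{X_R(A_0)h}$. Every $a\in A_1$ has the form
$\sum_if_i\cdot x_i$ with $f_i\in L$ and $x_i\in\RR$, so
\[
[a,a]=\sum_{i,j}f_i*[x_i,x_j]*f_j^*\ge0\quad\text{in }A\rtimes_\alpha G.
\]
This proves (1). The algebra $A_1^\alpha=\overline{hA^\alpha h}$ is hereditary
in $A^\alpha$. It is full because the left inner products of $X_R(A_1)$
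generate $\Lambda(I)$. This proves (2), and (3) is part of
Proposition~\ref{square}. Now apply Proposition~\ref{completion} to $A_1$.
\end{proof}

Following \cite{BE2}, call the action \emph{universally saturated} if
$I(A_0)=A\rtimes_\alpha G$. This condition makes sense without any positivity.
It is clearly necessary for Rieffel's formulas to give a Morita equivalence
with the full crossed product, and up to equivalence it is also sufficient:

\begin{cor}\label{universal}
Let $\alpha$ be proper and universally saturated with respect to $A_0$, and
suppose that $A^\alpha$ is separable. Then a Rieffel subalgebra equivalent to
$A_0$ completes to an imprimitivity bimodule $X$, with a surjection
\[
(\Lambda,\Upsilon,\Phi):(A\rtimes_\alpha G,X,A_u^\alpha)\to
(A\rtimes_{\alpha,r}G,X_R,A^\alpha).
\]
\end{cor}

\section{Applications}\label{applications}

Our examples are actions $\alpha=\ad u$ on $A=\KK(H)$, where $u$ is a unitary
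representation of $G$. Write $(\xi\mid\eta)$ for the inner product of $H$,
linear in $\xi$, and put $\theta_{\zeta,\xi}=(\,\cdot\mid\xi)\zeta$. The map
$f\mapsto\int f(s)u_s\otimes s\,ds$ identifies $A\rtimes_\alpha G$ with
$\KK(H)\otimes C^*(G)$, and $A\rtimes_{\alpha,r}G$ with
$\KK(H)\otimes C_r^*(G)$. Under this identification
\begin{equation}\label{coefficient}
[\theta_{\zeta,\xi},\theta_{\zeta',\eta}]
=\theta_{\zeta,\zeta'}\otimes\psi_{\xi,\eta},
\qquad\text{where}\quad
\psi_{\xi,\eta}(s)=\Delta(s)^{-1/2}(u_s\eta\mid\xi).
\end{equation}

Suppose that $H_0\subset H$ is a dense subspace with
$\omega\psi_{\xi,\eta}\in L^1(G)$ for all $\xi,\eta\in H_0$. Then
$\RR(H_0)=\spn\{\theta_{\zeta,\xi}:\zeta\in H,\ \xi\in H_0\}$ is admissible, so
$\alpha$ is proper by Proposition~\ref{algebra}. The associated ideal is
$\KK(H)\otimes J$, where $J$ is the closed ideal of $C^*(G)$ generated by the
$\psi_{\xi,\eta}$. So the action is saturated if and only if no irreducible
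representation of $C_r^*(G)$ annihilates all the $\psi_{\xi,\eta}$. For the
left regular representation $\lambda$ and $\xi,\eta\in C_c(G)$ we have
\begin{equation}\label{regular}
\psi_{\xi,\eta}=\xi'*(\eta')^*,\qquad\text{where}\quad
\xi'=\Delta^{-1/2}\overline\xi.
\end{equation}

\subsection{Positivity and amenability}

\begin{prop}\label{not positive}
Let $A_0$ be a Rieffel subalgebra for any action $\alpha$. If $\Lambda$ is not
injective on $I(A_0)$, then some Rieffel subalgebra equivalent to $A_0$ is not
positive. In particular, for a universally saturated action, all Rieffel
subalgebras equivalent to $A_0$ are positive if and only if
$A\rtimes_\alpha G=A\rtimes_{\alpha,r}G$.
\end{prop}

\begin{proof}
We may assume that $A_0$ is positive. In Proposition~\ref{completion} the map
$\Phi$ is then not isometric, so some $x\in D_0$ has norm less than $1$ in
$M(A)$ and greater than $1$ in $A_u^\alpha$. The element
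$m=(1-x^*x)^{1/2}\in A^\alpha+\C1\subset M(A)$ is invertible, and $m^2$
multiplies $A_0$ into itself on both sides. Hence $A_2=mA_0m$ is a dense
invariant $*$-subalgebra. For $a,b\in A_0$,
\[
[mam,mbm]=i_A(m)[am^2,b]\,i_A(m),\qquad
\ip{mam}{mbm}=m\ip{a}{m^2b}m.
\]
These formulas show that $A_2$ is a Rieffel subalgebra. By \eqref{T rules},
$X_R(A_2)=\pi(m)X_R(A_0)m=X_R(A_0)$.

If $A_2$ were positive, then for all $a\in A_0$ we would have
\[
0\le[am^2,a]=[a,a]-[ax^*,ax^*]\quad\text{in }A\rtimes_\alpha G.
\]
So $x^*$ would act as a contraction on $X$, contrary to the choice of $x$. The
last assertion follows, since $\Lambda([a,a])=T_aT_a^*$ is always positive.
\end{proof}

\begin{cor}\label{amenable}
The following are equivalent:
\begin{enumerate}
\item $G$ is amenable;
\item if an action of $G$ is proper and saturated with respect to $A_0$, then
$A_0$ is positive;
\item if an action of $G$ is proper and saturated with respect to $A_0$, then
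it is universally saturated with respect to $A_0$.
\end{enumerate}
\end{cor}

\begin{proof}
If $G$ is amenable, then $\Lambda$ is always injective, so (2) and (3) hold.
Suppose that $G$ is not amenable, and take $u=\lambda$. For $H_0=C_c(G)$,
\eqref{regular} gives $J=C^*(G)$. So Proposition~\ref{not positive} shows that
(2) fails.

Next take $H_0=\{\xi\in C_c(G):\int\xi'=0\}$. It is dense in $L^2(G)$, since
$\Delta^{-1/2}\notin L^2(G)$ for noncompact $G$. By \eqref{regular}, an
irreducible representation annihilates $J$ exactly when it annihilates every
function in $C_c(G)$ with integral zero, that is, exactly when it is trivial.
The trivial representation does not factor through $C_r^*(G)$, so (3) fails.
\end{proof}

\subsection{A saturated action with no universal fixed-point algebra}

Corollary~\ref{amenable} leaves open the possibility that a better choice of
$A_0$, or some other construction, always reaches the full crossed product. The
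next theorem rules this out.

\begin{thm}\label{PSL}
There is a proper saturated action $\alpha$ of $G=\PSL(2,\R)$ on $A=\KK(H)$
such that no $C^*$-completion of any $*$-subalgebra of $M(A)^\alpha$ is Morita
equivalent to $A\rtimes_\alpha G$. In particular, $\alpha$ is not universally
saturated with respect to any Rieffel subalgebra.
\end{thm}

Let $K=\mathrm{SO}(2)/\{\pm1\}$, with characters $\chi_n$ for $n\in2\Z$. We use
the following classical facts; see \cite{bargmann} for (a) and (b), and
\cite{milicic} or \cite[Section~7.6]{folland} for (c).
\begin{itemize}
\item[(a)] The irreducible representations of $C_r^*(G)$ are the principal
series and the discrete series $D_n$, $n\in2\Z\setminus\{0\}$. A principal
series representation contains every $\chi_j$ once. For $n>0$ the
representation $D_n$ is the sum of $\chi_n,\chi_{n+2},\dots$ as a
representation of $K$, and $D_{-n}=\overline{D_n}$.
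\item[(b)] For $|n|\ge4$, the coefficients of $K$-finite vectors of $D_n$ are
integrable.
\item[(c)] There is a sequence of complementary series representations that
converges in $\widehat G$ to each of the three points $D_2$, $D_{-2}$ and the
trivial representation.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{PSL}]
Let $V_n$ be the representation induced from $\chi_n$. It acts by left
translation on the $\xi\in L^2(G)$ with
$\xi(sk)=\overline{\chi_n(k)}\xi(s)$ for $k\in K$. Let $u$ be the
representation on
\[
H=H_+\oplus H_-,\qquad
H_\pm=V_{\pm2}\oplus D_{\pm4}\oplus D_{\pm6}\oplus\cdots.
\]
Let $H_0$ be spanned by the functions in $V_{\pm2}\cap C_c(G)$ and the
$K$-finite vectors of the summands $D_n$. By (b) its coefficients are
integrable. Since $G$ is unimodular, $\alpha=\ad u$ is proper.

To check saturation, let $\sigma$ be an irreducible representation of
$C_r^*(G)$. Suppose first that $\sigma$ contains $\chi_n$, where $n=2$ or
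$n=-2$, and let $P$ be the projection onto the corresponding subspace. As $\xi$
runs through $V_{-n}\cap C_c(G)$, the operator $\sigma(\overline\xi)$ runs
through $\sigma(C_c(G))P\ne\{0\}$. By \eqref{regular}, some
$\sigma(\psi_{\xi,\xi})$ is nonzero. Otherwise, by (a), $\sigma=D_n$ with
$|n|\ge4$. For a nonzero $K$-finite vector $v$ of $\sigma$, the function
$\psi(s)=\overline{(\sigma_sv\mid v)}$ is a coefficient of a $K$-finite vector
of $D_{-n}$, and $(\sigma(\psi)v\mid v)=\int|\psi|^2>0$. So $\alpha$ is
saturated.

Next we examine $M=M(A)^\alpha=u(G)'$. By the Plancherel theorem, $V_n$ is the
direct integral of the representations in (a), each taken as often as it
contains $\chi_n$. So $V_{\pm2}$ is multiplicity-free, and is disjoint from
every $D_n$ with $|n|\ge4$. Hence $H_+$ and $H_-$ are both multiplicity-free.
In other words $1=e_++e_-$, for projections $e_\pm\in M$ with $e_\pm Me_\pm$
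commutative. In an irreducible representation of the $C^*$-algebra $M$, each of
$e_\pm$ has rank at most one, so the representation has dimension at most two.
By the Amitsur--Levitzki theorem, $M$ satisfies the standard identity
\[
\sum_{\tau\in S_4}\operatorname{sgn}(\tau)\,
x_{\tau(1)}x_{\tau(2)}x_{\tau(3)}x_{\tau(4)}=0.
\]

Let $D$ be a $C^*$-completion of a $*$-subalgebra of $M$. Then $D$ satisfies
the same identity. Since $M_3(\C)$ does not, Kadison's transitivity theorem
shows that all irreducible representations of $D$ have dimension at most two.

Suppose that $D$ is Morita equivalent to
$A\rtimes_\alpha G\cong\KK(H)\otimes C^*(G)$. Then $\widehat D$ is homeomorphic
to $\widehat G$. By (c), some sequence $(\sigma_j)$ in $\widehat D$ converges
to three distinct points $\tau_1,\tau_2,\tau_3$. View each $\sigma_j$ as a
homomorphism $D\to M_2(\C)$, and let $\sigma$ be their pointwise limit along a
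free ultrafilter. The function $\tau\mapsto\|\tau(d)\|$ is lower semicontinuous
on $\widehat D$ \cite[3.3.2]{dixmier}, so
\[
\|\tau_i(d)\|\le\liminf_j\|\sigma_j(d)\|\le\|\sigma(d)\|\qquad(d\in D).
\]
Thus all three $\tau_i$ factor through $\sigma(D)\subset M_2(\C)$, which has at
most two inequivalent irreducible representations. This contradiction proves
the first assertion. The second follows from it and Theorem~\ref{main}.
\end{proof}

\subsection{A discrete group}

The last proof depends on $G$ being type~I. The ideal in Theorem~\ref{main} is
nevertheless unavoidable for discrete groups too. Let
\[
\Gamma=\langle s_1,s_2,s_3\mid s_1^2=s_2^2=s_3^2=1\rangle,\qquad
p_i=\tfrac12(1-s_i)\in\C\Gamma.
\]
Let $u$ be left translation on $H=\bigoplus_i\ell^2(\Gamma)p_i$, and let
$H_0=\bigoplus_i\C\Gamma p_i$. Let $A_0$ be the Rieffel subalgebra of
$A=\KK(H)$ obtained from $\RR(H_0)$.

\begin{thm}\label{discrete}
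The action $\ad u$ of $\Gamma$ is proper and saturated with respect to $A_0$.
It is not universally saturated with respect to any Rieffel subalgebra
equivalent to $A_0$.
\end{thm}

We view $\ell^1(\Gamma)$ inside $C_r^*(\Gamma)$, and let
$\varepsilon(f)=\sum_gf(g)$. Although $\varepsilon$ is discontinuous for the
reduced norm, it respects certain identities that hold in $C_r^*(\Gamma)$.

\begin{lem}\label{rational}
Let $f\in\ell^1(\Gamma)$, and let $b$, $c$, $d$ be a row, a square matrix and a
column over $\ell^1(\Gamma)$. Suppose that $\varepsilon(c)$ is invertible, that
$c$ is invertible over $C_r^*(\Gamma)$, and that $f=bc\inv d$ in
$C_r^*(\Gamma)$. Then
$\varepsilon(f)=\varepsilon(b)\varepsilon(c)\inv\varepsilon(d)$.
\end{lem}

\begin{proof}
We use the analytic family of Pytlik and Szwarc \cite{PS}, adapted to $\Gamma$.
For $|z|<1$ or $z=1$, put $w=(1-z^2)^{1/2}$. For $x\ne y$ in $\Gamma$, let
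$R(x,y)$ be the operator on $\ell^2(\Gamma)$ with
\[
\delta_x\mapsto w\delta_x+z\delta_y,\qquad
\delta_y\mapsto-z\delta_x+w\delta_y
\]
that fixes the other basis vectors. The operators
$\sigma_z(s_i)=\lambda(s_i)R(e,s_i)$ are involutions, so they define a
representation $\sigma_z$ of $\Gamma$. It is unitary for $0\le z\le1$.

For a reduced word $g=t_n\cdots t_1$, put $x_j=t_1\cdots t_j$ and $x_0=e$. Then
\[
\sigma_z(g)=\lambda(g)Q,\qquad Q=R(x_{n-1},x_n)\cdots R(x_0,x_1).
\]
The operator $Q$ fixes all basis vectors other than
$\delta_{x_0},\dots,\delta_{x_n}$. On these, its $(i,j)$ entry is $0$ for
$i<j-1$, is $-z$ for $i=j-1$, and is $z^{i-j}$ times $1$, $w$ or $w^2$ for
$i\ge j$. So the entry has modulus at most $2|z|^{|i-j|}$, and the Schur test
gives $\|\sigma_z(g)\|\le4/(1-|z|)$ for $|z|<1$. Consequently, for
$a\in\ell^1(\Gamma)$, the map $z\mapsto\sigma_z(a)$ is holomorphic on the open
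disc, and $\sigma_z(a)-\lambda(a)$ is compact. By unitarity and dominated
convergence, this map is also norm continuous on $[0,1]$.

We next locate some representations that factor through $C_r^*(\Gamma)$. We
have
\[
\sigma_z(g)\delta_e=z^n\delta_e+\sum_{j<n}wz^j\delta_{gx_j},
\]
and $gx_j$ has length $n-j$. So for $0\le z<1$ the vector $\delta_e$ is cyclic,
with coefficient $g\mapsto z^{|g|}$. For $z<2^{-1/2}$ this positive definite
function is square summable. Then $\sigma_z$ is contained in $\lambda$, by
Godement's theorem \cite[13.8.6]{dixmier}. At $z=1$ the vector $\delta_e$ is
fixed. For words $g$ ending in $s_i$, the map
$\delta_g\mapsto2^{-1/2}(\delta_g-\delta_{gs_i})\in\ell^2(\Gamma)p_i$
intertwines $\sigma_1$ with left translation. Thus
$\sigma_1\cong\varepsilon\oplus u$, and $u$ factors through $C_r^*(\Gamma)$.

Now $\sigma_z(c)$ is a holomorphic compact perturbation of the invertible
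operator $\sigma_0(c)=\lambda(c)$. By the analytic Fredholm theorem
\cite[Theorem~VI.14]{RS}, it is invertible outside a discrete subset of the
open disc. On the complement of that subset, which is connected, the function
\[
F(z)=\sigma_z(f)-\sigma_z(b)\sigma_z(c)\inv\sigma_z(d)
\]
is holomorphic. It vanishes for $0\le z<2^{-1/2}$, hence identically. Since
$\sigma_1(c)\cong\varepsilon(c)\oplus u(c)$ is invertible, we may let $z$
increase to $1$, and obtain $F(1)=0$. The $\varepsilon$-component of this
equation is the assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{discrete}]
Let $p=\operatorname{diag}(p_1,p_2,p_3)$, and regard elements of $H_0$ as rows
over $\C\Gamma$. By \eqref{regular},
$\psi_{\xi,\eta}=\overline\xi\,(\overline\eta)^*$. In particular each $p_i$ is
a coefficient. An irreducible representation that annihilates every $p_i$ is
trivial, and $\Gamma$ is not amenable. So the action is saturated.

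Fix a unit vector $\zeta\in H$, and put $q=\theta_{\zeta,\zeta}$. By
\eqref{closures} and \eqref{coefficient}, the map
$T_{\theta_{\zeta,\xi}}\mapsto\overline\xi$ extends to an isometry of
$\pi(q)X_R$ onto the module of rows $Y=C_r^*(\Gamma)^3p$. It carries the inner
product to $(x,y)\mapsto xy^*$.

Let $A_1$ be equivalent to $A_0$. The operators $\pi(q)T_a$ with $a\in A_1$
then correspond to a dense subspace $Y_0\subset Y$. If $x_1,x_2\in Y_0$ come
from $a_1,a_2\in A_1$, then $x_1x_2^*$ is the function
\begin{equation}\label{slice}
s\mapsto\bigl([a_1,a_2](s)u_s\zeta\bigm|\zeta\bigr),
\end{equation}
which lies in $\ell^1(\Gamma)$. We claim that $\varepsilon(x_1x_2^*)=0$.

Choose a $3\times3$ matrix $y$ with rows in $Y_0$ and $\|y-p\|<1$. Then
$v=py=pyp$ is invertible in $pM_3(C_r^*(\Gamma))p$. The matrix
$c=p(yy^*)p+1-p$ has entries in $\ell^1(\Gamma)$, is invertible over
$C_r^*(\Gamma)$, and satisfies $v^*c\inv v=p$. Hence
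\[
x_1x_2^*=bc\inv d,\qquad\text{where}\quad b=(x_1y^*)p,\quad d=p(yx_2^*).
\]
Both $b$ and $d$ have entries in $\ell^1(\Gamma)$. Since $\varepsilon(p)=0$, we
have $\varepsilon(c)=1$ and $\varepsilon(b)=0$. The claim now follows from
Lemma~\ref{rational}.

As $\zeta$ was arbitrary, \eqref{slice} gives $\sum_s[a_1,a_2](s)u_s=0$ for all
$a_1,a_2\in A_1$. So the nonzero representation $\mathrm{id}\rtimes u$ of
$A\rtimes_\alpha\Gamma$ annihilates $I(A_1)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{bargmann} V.~Bargmann, \emph{Irreducible unitary representations of
the Lorentz group}, Ann. of Math. \textbf{48} (1947), 568--640.

\bibitem{BE1} A.~Buss and S.~Echterhoff, \emph{Universal and exotic generalized
fixed-point algebras for weakly proper actions and duality}, Indiana Univ.
Math. J. \textbf{63} (2014); arXiv:1304.5697.

\bibitem{BE2} A.~Buss and S.~Echterhoff, \emph{Imprimitivity theorems for
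weakly proper actions of locally compact groups}, Ergodic Theory Dynam. Systems
\textbf{35} (2015); arXiv:1305.5100.

\bibitem{BE3} A.~Buss and S.~Echterhoff, \emph{Rieffel proper actions},
J. Operator Theory \textbf{75} (2016); arXiv:1409.3977.

\bibitem{dixmier} J.~Dixmier, \emph{$C^*$-algebras}, North-Holland, 1977.

\bibitem{ferraro} D.~Ferraro, \emph{Fixed-point algebras for weakly proper Fell
bundles}, New York J. Math. \textbf{27} (2021), 943--980.

\bibitem{folland} G.~B. Folland, \emph{A course in abstract harmonic analysis},
CRC Press, 1995.

\bibitem{kaad} J.~Kaad, \emph{Differentiable absorption of Hilbert
$C^*$-modules, connections, and lifts of unbounded operators},
J. Noncommut. Geom. \textbf{11} (2017); arXiv:1407.1389.

\bibitem{kmqw} S.~Kaliszewski, P.~S. Muhly, J.~Quigg and D.~P. Williams,
\emph{Fell bundles and imprimitivity theorems: towards a universal generalized
fixed point algebra}, Indiana Univ. Math. J. \textbf{62} (2013).

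\bibitem{meyer} R.~Meyer, \emph{Generalized fixed point algebras and
square-integrable group actions}, J. Funct. Anal. \textbf{186} (2001),
167--195.

\bibitem{milicic} D.~Mili\v ci\'c, \emph{Topological representation of the
group $C^*$-algebra of $SL(2,\R)$}, Glasnik Mat. \textbf{6(26)} (1971),
231--246.

\bibitem{PS} T.~Pytlik and R.~Szwarc, \emph{An analytic family of uniformly
bounded representations of free groups}, Acta Math. \textbf{157} (1986),
287--309.

\bibitem{RW} I.~Raeburn and D.~P. Williams, \emph{Morita equivalence and
continuous-trace $C^*$-algebras}, Amer. Math. Soc., 1998.

\bibitem{RS} M.~Reed and B.~Simon, \emph{Methods of modern mathematical physics
I: Functional analysis}, Academic Press, 1980.

\bibitem{proper} M.~A. Rieffel, \emph{Proper actions of groups on
$C^*$-algebras}, Mappings of operator algebras (Philadelphia, 1988), Progr.
Math. \textbf{84}, Birkh\"auser, 1990, 141--182.

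\end{thebibliography}
\end{document}
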